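# Correlation Clustering on General Graphs Past the Logarithmic Threshold in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlation clustering on general weighted graphs, like minimum multicut, has a polynomial-time $O(\log n)$-approximation. Let $C_{OPT}$ be the optimal cost and $W$ the total weight of the positive edges. Singleton clusters cost $W$, so this guarantee says nothing once $C_{OPT}$ is a large constant times $W/\log n$.

We show that this threshold is not a barrier for polynomial-time algorithms. For every fixed $\epsilon>0$, we give a randomized polynomial-time algorithm that finds a clustering of cost at most $(1+\epsilon\ln n)C_{OPT}+\epsilon W$, for arbitrary negative weights. In particular, for any constant $K$, if some multicut removes a $K/\log n$ fraction of the capacity, we find one that removes an $\epsilon$ fraction. The algorithm asks same-cluster queries, and some more elaborate queries, of an oracle that it simulates by convex programming. No real oracle is needed.

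## 1 Introduction

An instance of correlation clustering [5] is a graph on $n$ vertices whose edges are labelled $+$ or $-$ and have nonnegative weights. A clustering pays for the positive edges between clusters and the negative edges inside clusters. We write $C_{OPT}$ for the minimum cost and $W$ for the total positive weight.

Much is known for complete unweighted graphs. Saha and Subramanian [20] showed that $2C_{OPT}$ same-cluster queries recover an optimal clustering, and that $C_{OPT}$ queries give a 2-approximation in expectation. Algorithms without queries have since gone below 2 [8], and recently below $4/3$ [4].

On general graphs, the polynomial-time guarantee has remained $O(\log n)$ [9, 11]. The problem is equivalent to minimum multicut [11], for which this ratio is due to Garg, Vazirani and Yannakakis [14]. Their expander instances have linear programming value $\Theta(W/\log n)$ and optimum $\Theta(W)$. This raises a basic question. If $C_{OPT}\le KW/\log n$ for a large constant $K$, can we efficiently find a clustering that is much better than the trivial one?

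We answer this question affirmatively.

**Theorem 1.1.** *For every fixed $\epsilon>0$, a randomized polynomial-time algorithm returns, with probability at least $2/3$, a clustering of cost at most*
$$(1+\epsilon\ln n)\,C_{OPT}+\epsilon W .$$

For all constants $K,\epsilon>0$ and large $n$, this gives the following in randomized polynomial time.

1. A clustering of cost at most $\epsilon W$ whenever $C_{OPT}\le KW/\ln n$.
2. An $(\epsilon\ln n)$-approximation whenever $C_{OPT}\ge W/(K\ln n)$.
3. A multicut with an $\epsilon$ fraction of the capacity whenever one with a $K/\ln n$ fraction exists. To see this, give each demand pair negative weight $2W$.

We do not remove the term $\epsilon W$, so we do not improve the ratio when $C_{OPT}$ is far below $W/\log n$. The exponent of the running time is a very large function of $\epsilon$.

**Overview.** On the hypercube, a cut with a $K/\log n$ fraction of the edges is close to a function of boundedly many coordinates [13], and one can guess those coordinates. A general graph has no coordinates, so we build a substitute in two steps. Section 4 shows that, unless other progress is available, the cut edges seen from one vertex fall into strongly correlated groups. Section 5 finds a region with small boundary in which a constant share of these groups can be learned from a constant number of queries. Both steps use the fact that a vertex carries at most $\ln n$ nats of information.

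## 2 Related Work

The standard semidefinite relaxation of multicut also has integrality gap $\Omega(\log n)$ [1]. Steurer and Vishnoi [22] gave guarantees in terms of the maximum degree of the demand graph, which we do not restrict. Constant-factor approximation is hard under the Unique Games Conjecture [10], a proof of which was recently announced [18]. To our knowledge, no polynomial-time algorithm was known for item 1 or item 3 with arbitrary $K$.

Theorems on influences have been extended to certain Schreier graphs [17] and to graph products [21]. Our argument assumes no such structure.

We borrow several tools:

- Conditioning a relaxation follows Barak, Raghavendra and Steurer [6].
- Nested ellipsoid computations follow Guruswami and Sinop [16].
- Random-walk partitioning for problems of this kind appears in Arora, Barak and Steurer [3].
- Bounding gradients by entropy increments follows Benjamini, Duminil-Copin, Kozma and Yadin [7].
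- Our Gaussian splitting is a form of Eldan's stochastic localization [12].
- We also use Maurey's sampling argument, the Metropolis rule and limited-independence sketches [2].

## 3 Finding a Good Cluster

The appendix reduces Theorem 1.1 to the following setting. The positive edges have unit weight and form a simple graph $H$ on at most $N$ vertices. They are properly colored with $\Delta\ge2$ colors, where $\Delta$ is an absolute constant. The negative weights $w^-$ are arbitrary.

Fix $K\ge1$ and $0<\epsilon\le1/6$, let $N$ be large, and put $D=\ln N$. A nonempty set $A$ is *good* if the number of edges of $H$ leaving it, plus the negative weight inside it, is at most $18\Delta\epsilon|A|$.

**Theorem 3.1.** *If some clustering costs at most $K|V(H)|/D$, then a good set can be found in polynomial time with probability at least $1-N^{-2}$.*

We use the constants
$$K'=2K+3,\quad \Lambda=\frac{K'}{\epsilon},\quad \ell=\frac1{\epsilon^2},\quad \delta=\frac{\epsilon}{4K'},\quad \alpha=\frac{\epsilon}{2K'},\quad B=\frac{10\ell^2}{\alpha^2}.$$
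Constants hidden by $O(\cdot)$ depend only on $K$ and $\epsilon$, unless we say otherwise.

**States.** A *kernel* on a set $U$ is a positive semidefinite matrix $k$ with entries in $[0,1]$ and unit diagonal, such that $d=1-k$ satisfies the triangle inequality. We write $k(x,y)=\langle v(x),v(y)\rangle$. A clustering $F$ has a kernel $k^F$, in which $v^F(x)$ is the basis vector indexed by the cluster of $x$.

A *state* $(U,E,k)$ consists of a nonempty set $U\subseteq V(H)$, a set $E$ of edges of $H[U]$, and a kernel on $U$.

Orient the edges arbitrarily. For a vector-valued or matrix-valued function $f$ on $U$ and an edge $e=xy$, let $\nabla f(e)=f(y)-f(x)$. With $|\cdot|$ the Euclidean or Frobenius norm, put
$$\|f\|^2=\operatorname{avg}_x|f(x)|^2,\qquad Lf(x)=D\sum_{y:\,xy\in E}(f(x)-f(y)),\qquad P_t=e^{-tL},$$
$$\mathcal E(f)=\langle f,Lf\rangle=\frac{D}{|U|}\sum_{e\in E}|\nabla f(e)|^2 .$$
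Note that $|\nabla v(e)|^2=2d_e$. The function $\kappa(t)=\langle v,P_tv\rangle$ is nonincreasing and satisfies $\kappa(t)\ge1-t\mathcal E(v)$.

**The potential.** For $\sigma\in[1,2]$, let
$$\mathrm{val}_\sigma=\min_G\ \|G-v\|^2+\sigma\mathcal E(G)=\langle v,\sigma L(1+\sigma L)^{-1}v\rangle\in[0,1].$$
The minimizer is $G_\sigma=(1+\sigma L)^{-1}v$. Let
$$\mathrm{loss}=\frac1{|U|}\Big(\sum_{x\in U}(\deg_Hx-\deg_Ex)+\sum_{\{x,y\}\subseteq U}w^-_{xy}k(x,y)\Big).$$
Lemma 4.2 will choose a finite set $S\subset[1,2]$ that depends only on $K$ and $\epsilon$. Define
$$\Phi=\mathcal E(v)+\operatorname{avg}_{\sigma\in S}\mathrm{val}_\sigma+\frac{\ln|U|}{D}+\Lambda\cdot\mathrm{loss}.$$

The potential is nonnegative, and for fixed $(U,E)$ it is affine in $k$. On the whole graph, the clustering promised in Theorem 3.1 has $\Phi\le K'$. We only work from states with $\Phi\le K'$, so $\mathcal E(v)\le K'$ and $\mathrm{loss}\le\epsilon$.

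To *reduce* a state, delete from $E$ every edge with $d_e>\Lambda/D$. Each deletion lowers $\mathcal E(v)$ by $2Dd_e/|U|$, raises the last term by $2\Lambda/|U|$, and raises no $\mathrm{val}_\sigma$. So reducing does not increase $\Phi$.

An inequality is *valid* if every clustering satisfies it. Algorithm 1 returns either a good set or a valid linear inequality violated by $k$. Section 6 explains how its searches are carried out.

> **Algorithm 1: Round$(U,E,k)$**
>
> 1. If $k$ is not a kernel, return a violated inequality. Otherwise reduce the state.
> 2. If $\kappa(\ell)\ge1-\epsilon$, return a good set (Lemma 3.3).
> 3. Search for a first oracle that agrees with $k$, and compute its statistic $\Psi$ (Section 4).
> 4. If $\Psi\le\Psi_0$, find a state of smaller potential (Lemma 4.2).
> 5. Otherwise search for a second oracle, and use it to find a state of smaller potential (Lemma 5.1).
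> 6. Call Round on the new state. If it returns a set, return that set. If it returns an inequality, add it to the current search and continue.
> 7. If the search in line 3 is exhausted, return an inequality violated by $k$.

A *channel* $p$ assigns to each $x\in U$ a distribution $p_x$ on outputs $j$. Let $I(p)$ be the mutual information between a uniform $x$ and its output. Put
$$\mathrm{TV}(p)=\frac1{|U|}\sum_{xy\in E}\sum_j|p_x(j)-p_y(j)|,\qquad h(p)^2=\frac1{|U|}\sum_{xy\in E}\sum_j\Big(\sqrt{p_x(j)}-\sqrt{p_y(j)}\Big)^2 .$$
By Cauchy–Schwarz, $\mathrm{TV}(p)\le2\sqrt\Delta\,h(p)$. For continuous outputs, sums over $j$ become integrals.

**Lemma 3.1.** *Every channel satisfies $\int_0^\infty h(P_tp)^2\,dt\le I(p)/(4D)$. The channel $x\mapsto P_t(x,\cdot)$ satisfies $h(P_t)^2\le1/(4t)$.*

*Proof.* Since $(a-b)(\ln a-\ln b)\ge4(\sqrt a-\sqrt b)^2$,
$$-\frac{d}{dt}I(P_tp)=\frac D{|U|}\sum_{e,j}\nabla(P_tp)\,\nabla\ln(P_tp)\ge4D\,h(P_tp)^2 .$$
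Integrating gives the first claim. For the second, apply the first to the identity channel, which has $I\le D$. By data processing, $h(P_t)$ is nonincreasing in $t$. ∎

We now define how to *split* a state by a channel $p$. Suppose that, for each output $j$, the kernel $k$ is the average of kernels $k^{j,\tau}$ over a random $\tau$. The trivial choice $k^{j,\tau}=k$ is allowed.

Choose $x$ uniformly, then $j\sim p_x$, then $r$ uniformly from $[0,p_x(j)]$, and then $\tau$. Let $U'=\{y:p_y(j)\ge r\}$. The new state is the reduction of $(U',E[U'],k^{j,\tau})$. We mark its quantities with primes.

**Lemma 3.2.** *The new state satisfies*
$$\mathbb E\,\Phi'\le\Phi+\Lambda\,\mathrm{TV}(p)-I(p)/D-\mathrm{gain},$$
*where*
$$\mathrm{gain}=\frac1{|U|}\sum_j\mathbb E_\tau\sum_{e=xy\in E}(p_x(j)+p_y(j))\,(Dd_e^{j,\tau}-\Lambda)_+ .$$
*This bound uses only $\mathbb E\,\mathrm{val}'_\sigma\le\mathrm{val}_\sigma$. More precisely, for any functions $G^j$,*
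$$\mathbb E\,\mathrm{val}'_\sigma\le\frac1{|U|}\sum_j\Big(\sum_xp_x(j)|G^j(x)-v(x)|^2+\sigma D\sum_{e=xy}\min(p_x(j),p_y(j))\,|\nabla G^j(e)|^2\Big).\tag{1}$$

*Proof.* The pair $(j,r)$ has density $|U'|/|U|$, and given this pair, $x$ is uniform on $U'$. Hence $\mathbb E\ln|U'|$ is at most the conditional entropy of $x$ given $j$, which is $\ln|U|-I(p)$.

Fix $j$ and an edge $e=xy$. Both endpoints lie in $U'$ for a set of $r$ of measure $\min(p_x(j),p_y(j))$. Exactly one does for a set of measure $|p_x(j)-p_y(j)|$. So the contribution of $e$ and $j$ to $|U|\cdot\mathbb E[\mathcal E'+\Lambda\,\mathrm{loss}']$ is at most
$$(p_x(j)+p_y(j))\,\mathbb E_\tau\min(Dd^{j,\tau}_e,\Lambda)+\Lambda|p_x(j)-p_y(j)| .$$
Sum over $e$ and $j$, using $\mathbb E_\tau d_e^{j,\tau}=d_e$. The terms already present in the loss do not grow in expectation.

For (1), restore the edges deleted by the reduction, average over $\tau$ by linearity, and use $G^j$ as a test function on $U'$. Taking $G^j=G_\sigma$ gives $\mathbb E\,\mathrm{val}'_\sigma\le\mathrm{val}_\sigma$. ∎

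**Lemma 3.3.** *If $\kappa(\ell)\ge1-\epsilon$, a good set can be found in polynomial time.*

*Proof.* Choose $U'$ as above for the channel $P_\ell$, whose output is a vertex $z$. Lemma 3.1 gives $\mathrm{TV}(P_\ell)\le\sqrt\Delta\,\epsilon$. Let $A=\{y\in U':d(z,y)\le1/3\}$. Since $\mathbb E\,d(z,x)\le\epsilon$, we have $\mathbb E[|U'\setminus A|/|U'|]\le3\epsilon$.

Inside $A$ we have $k\ge1/3$. So the boundary of $A$ plus its negative weight, divided by $|U'|$, has expectation at most
$$3(\mathrm{loss}+\mathrm{TV}(P_\ell))+3\Delta\epsilon\le9\Delta\epsilon .$$
Also $\mathbb E[|A|/|U'|]\ge1/2$. Hence one of the at most $N^2$ possible sets $A$ is good. ∎

## 4 Finding Correlated Cut Edges

In this section and the next, the state is reduced and $\kappa(\ell)<1-\epsilon$.

For $i=0,1,2$, a vertex $z$ and an edge $e=xy$, put
$$Q_i=\int_{i\delta}^{i\delta+\ell}P_t\,dt,\qquad m^i_z(e)=D\,(Q_i(z,x)+Q_i(z,y)).$$
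For a clustering $F$ of $U$, let $\varphi_e=\langle\nabla v^F(e),\nabla Q_2v^F(e)\rangle$. This is a linear combination of same-cluster indicators. Call $e$ *strong* if $\varphi_e\ge\alpha$, and let $Y_e$ be the indicator of this event.

**Lemma 4.1.** *Every clustering satisfies, for all $e,z,i$,*
$$Y_e\le d^F_e,\qquad(1-Y_e)\varphi_e\le\alpha d^F_e,\qquad\sum_em^i_z(e)Y_e\le B.\tag{2}$$

*Proof.* The first two inequalities hold because $\varphi_e=0$ on uncut edges. Let $f=Q_2v^F$. Then $|f|\le\ell$ and $|Lf|\le2$ pointwise. Also
$$D\sum_{y:\,xy\in E}|f(x)-f(y)|^2=2\langle f(x),Lf(x)\rangle-L|f|^2(x).$$
Apply $Q_i$ and use $Q_iL=P_{i\delta}-P_{i\delta+\ell}$. This gives $\sum_em_z^i(e)|\nabla f(e)|^2\le5\ell^2$. A strong edge has $|\nabla f(e)|^2\ge\alpha^2/2$, and the third inequality follows. ∎

**Simulated oracles.** A *query* is a function of $F$ with polynomially many possible answers. A *transcript* is a set of distinct queries together with their answers. Some transcripts that no clustering can produce may be declared inadmissible.

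Let $\mathcal T$ be a family of admissible transcripts that is closed under subsets. An *oracle* on $\mathcal T$ is a collection of numbers $\Pr(\tau)\ge0$, for $\tau\in\mathcal T$, with $\Pr(\emptyset)=1$. Whenever all admissible extensions of $\tau$ by an answer to a given query lie in $\mathcal T$, their numbers must sum to $\Pr(\tau)$.

We can question an oracle adaptively, sampling each answer from its conditional probabilities, as long as we stay within $\mathcal T$. The probability of a transcript does not depend on the order of the questions. We write $\tilde{\mathbb E}$ for the induced expectation of formal linear combinations of transcript indicators.

The *first oracle* answers up to three queries, each of which is a same-cluster query or a query $Y_e$. We require the following.

- **(O1)** $\tilde{\mathbb E}\,k^F=k$.
- **(O2)** The inequalities (2) hold under $\tilde{\mathbb E}$. They also hold after conditioning on any transcript for which their terms are defined.
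- **(O3)** The matrix $\Gamma_{ee'}=\tilde{\mathbb E}\,Y_eY_{e'}$ is positive semidefinite. So is the expected Gram matrix of the vectors $v^F(x)$ and $Y_e\nabla v^F(e)$.

In particular, $\tilde{\mathbb E}Y_e\le\Lambda/D$, and
$$D\sum_{e'}m^i_z(e')\Gamma_{ee'}\le B\Lambda.\tag{3}$$
The following statistic measures how strongly the edges seen from one vertex are correlated:
$$\Psi=\operatorname{avg}_z\ D\sum_{e,e'}m_z^1(e)\,m^1_z(e')\,\Gamma_{ee'}^2 .$$

**Lemma 4.2.** *There are a finite set $S$ and a constant $\Psi_0\in(0,1)$, depending only on $K$ and $\epsilon$, with the following property. If $\Psi\le\Psi_0$, then in randomized polynomial time we can find a state whose potential is smaller by a positive constant and whose kernel is a restriction of $k$.*

*Proof.* Realize the Gram matrix in (O3) by vectors $v(x)$ and $a_e$. Then $|\langle a_e,a_{e'}\rangle|\le2\Gamma_{ee'}$. Put
$$M^i_z=D\sum_em^i_z(e)\,a_ea_e^{\mathsf T}.$$
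The nonzero eigenvalues of $M^i_z$ are those of the matrix $(Dm^i_z(e')\langle a_e,a_{e'}\rangle)_{e,e'}$. Bounding its absolute row sums by (3) gives $0\preceq M^i_z\preceq B_1I$, where $B_1=2B\Lambda$.

For a matrix field $M$, let $\bar M_e$ be its average over the endpoints of $e$, and put
$$\mathcal E_M(f)=\frac D{|U|}\sum_e\langle\nabla f(e),\bar M_e\nabla f(e)\rangle .$$

*Step 1: strong edges carry a signal.* We have
$$\frac D{|U|}\sum_e\tilde{\mathbb E}\varphi_e=\kappa(2\delta)-\kappa(2\delta+\ell)\ge\epsilon/2 .$$
By (2), the edges that are not strong contribute at most $\alpha K'/2=\epsilon/4$. Therefore $\frac D{|U|}\sum_e\langle a_e,\nabla Q_2v(e)\rangle\ge\epsilon/4$.

Fix a continuous, compactly supported function $\chi:[0,\infty)\to[0,1]$ that equals 1 on $[0,\lambda_0]$, where $\lambda_0=64K'^2\ell/\epsilon^2$. Let $\bar v=\chi(L)v$. Then $\|\bar v\|\le1$ and $\|\bar v-v\|^2\le K'/\lambda_0$. We also have $\frac D{|U|}\sum_e|a_e|^2\le K'$, and $\mathcal E(Q_2f)\le\ell\|f\|^2$ for every $f$. Cauchy–Schwarz now gives
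$$\frac D{|U|}\sum_e\langle a_e,\nabla Q_2\bar v(e)\rangle\ge\epsilon/8.\tag{4}$$

*Step 2: the signal forces energy at later times.* Let $s=32\ell(B_1+2)/\epsilon^2$, and let $g_t=e^{tL}\chi(L)v$ for $0\le t\le s$. Since $\bar v=P_sg_s$, the left side of (4) equals
$$\frac1{|U|}\sum_{e=xy}\int_{2\delta}^{2\delta+\ell}\sum_z\big(P_{t+s}(y,z)-P_{t+s}(x,z)\big)\,D\langle a_e,g_s(z)\rangle\,dt .$$
Factor each difference as $a-b=(\sqrt a-\sqrt b)(\sqrt a+\sqrt b)$. Cauchy–Schwarz and Lemma 3.1 give
$$(\epsilon/8)^2\le\frac{\ell}{2s}\,\Theta(s),\qquad\text{where }\ \Theta(t)=\operatorname{avg}_z\sum_xP_t(z,x)\langle g_t(x),M^2_z\,g_t(x)\rangle .$$

Thus $\Theta(s)\ge B_1+2$, whereas $\Theta(0)\le B_1$. The identity in the proof of Lemma 4.1, applied to each quadratic form $M^2_z$, shows that $\Theta'(t)=2\mathcal E_{P_tM^2}(g_t)$. Hence for some $t\le s$, the field $M=P_tM^2/B_1$ satisfies
$$0\preceq M\preceq I,\qquad\mathcal E_M(g_t)\ge1/(sB_1).$$

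*Step 3: choosing $S$.* The functions $\lambda\mapsto(1+\sigma\lambda)^{-1}$, for rational $\sigma\in[1,2]$, span a dense subspace of $C_0[0,\infty)$. Indeed, a finite signed measure that annihilates them has a Stieltjes transform that vanishes on an interval, so the measure is zero.

The family $\{e^{t\lambda}\chi(\lambda):0\le t\le s\}$ is compact in this space. So one finite set $S$ suffices to approximate every member within $\frac12(sB_1K')^{-1/2}$, with uniformly bounded coefficients. The seminorm $\sqrt{\mathcal E_M}$ is at most $\sqrt{\mathcal E}$, so the approximation changes $\sqrt{\mathcal E_M(g_t)}$ by at most $\frac12(sB_1)^{-1/2}$. By the triangle inequality, some $\sigma\in S$ satisfies $\mathcal E_M(G_\sigma)\ge\beta$, where $\beta>0$ depends only on $K$ and $\epsilon$.

*Step 4: Gaussian splitting.* Write $G=G_\sigma$, and let $\gamma>0$ be a constant. Split by the channel $j=\sqrt{\gamma D}\,G(x)+\xi$, where $\xi$ is a standard Gaussian vector. Since $\mathcal E(G)\le1$, this channel has $\mathrm{TV}\le\sqrt{\gamma\Delta}$. In (1), use
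$$G^j(x)=G(x)+M_x\big(j/\sqrt{\gamma D}-G(x)\big).$$
The first part of (1) then equals $\|G-v\|^2+\|M\|^2/(\gamma D)$.

For $e=xy$, the function $\min(p_x,p_y)$ is at most the unit-covariance Gaussian density centered at the midpoint of the two means. Writing $j$ as this midpoint plus $\xi$, we get
$$\nabla G^j(e)=(I-\bar M_e)\nabla G(e)+\nabla M(e)\,\xi/\sqrt{\gamma D}.$$
Since $(I-\bar M_e)^2\preceq I-\bar M_e$, it follows that
$$\mathbb E\,\mathrm{val}'_\sigma\le\mathrm{val}_\sigma-\beta+\frac{\|M\|^2+2\mathcal E(M)}{\gamma D}.$$

Now $M=P_{t+\delta}M^1/B_1$ and $\|M^1\|^2\le4D\Psi$. So the last term is at most $4(1+1/\delta)\Psi/\gamma$. Choose $\gamma$ so that $\Lambda\sqrt{\gamma\Delta}\le\beta/(4|S|)$. Then choose $\Psi_0$ so that the last term is at most $\beta/2$. Lemma 3.2 gives $\mathbb E\,\Phi'\le\Phi-\beta/(4|S|)$.

By Markov's inequality, a sample achieves half of this decrease with constant probability. We take many samples for each $\sigma\in S$ and keep the best. ∎

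## 5 Learning Cut Edges from Few Queries

Now suppose that $\Psi>\Psi_0$, and fix the matrix $\Gamma$. We define a second oracle of polynomial size and prove the following.

**Lemma 5.1.** *Given a second oracle, we can find in randomized polynomial time a state whose potential is smaller by a positive constant. Its kernel is a restriction of $\tilde{\mathbb E}[k^F\mid\tau]$ for a transcript $\tau$ of constant size.*

A small constant $\rho$ and a large constant $T$ are chosen at the end of the section. Put $n_0=T\lfloor\rho D/T\rfloor$ and $n_1=\lceil D/\rho\rceil$.

### 5.1 The second oracle

**Signatures.** Write $m_z=m^1_z$. Choose vectors $b_e$ with $\langle b_e,b_{e'}\rangle=D\Gamma_{ee'}$. By (3),
$$|b_e|^2\le\Lambda,\qquad\langle b_e,b_{e'}\rangle\ge0,\qquad\sum_{e'}m_z(e')\langle b_e,b_{e'}\rangle\le B\Lambda.\tag{5}$$
The *signature* of a clustering $F$ at $z$ is
$$u(z)=\sum_em_z(e)Y_eb_e .$$
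Let $R=B\sqrt\Lambda$. By (2), $|u(z)|\le R$. Moreover, $u$ is $P_\delta$ applied to the analogous function built from $m^0$, which obeys the same bound. Hence $\mathcal E(u)\le R^2/\delta$ for every $F$.

Put $\zeta=\Psi_0^2/(32B^2\Lambda)$ and $\eta=\zeta/(100R)$. The vector $u(z)$ lies in the convex hull of $0$ and the vectors $Bb_e$. Averaging $\lceil R^2/\eta^2\rceil$ random samples shows that some average of that many of these vectors is within $\eta$ of $u(z)$. The query $q(z)$ returns the first such average. It has polynomially many possible answers, all of norm at most $R$.

**Sketches.** We will follow inner products of signatures along a walk of length proportional to $D$. To keep the oracle polynomial, a typical step must use only $O(1)$ bits.

Let $J=\lceil D^{0.01}\rceil$. A *seed* specifies two things:

- A matrix $\Pi$ with $J$ rows and 1600-wise independent entries $\pm J^{-1/2}$.
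- A grid of mesh $D^{-0.3}$ in $\mathbb R^J$, shifted in all coordinates by one of $N$ equally spaced offsets.

There are polynomially many seeds. For a fixed unit vector $a$, the 800th moment of $|\Pi a|^2-1$ is $O(J^{-400})$. So $\Pi$ preserves any given squared norm up to any fixed relative error, except with probability $O(D^{-4})$.

Given a seed and a clustering, let $f(x)$ be the projection of $\Pi u(x)$ onto the ball of radius $2R$. We define the following.

- $o(x)$ is the grid point nearest to $f(x)$.
- $x$ is *rough* if $o(y)\ne o(x)$ for some neighbor $y$.
- $\theta(x)$ is the least power of two that is at least $D^{-1/2}$ and at least $|\nabla f(e)|\,\Delta^{-\mathrm{dist}(x,e)}$ for every $e\in E$. Edges at $x$ have distance 0.
- For a grid point $o'$ of norm at most $3R$, $c(x,o')$ is $\langle f(x)-o(x),o'\rangle$ rounded toward zero to a multiple of $\theta(x)$.

One query returns $o(x)$, $\theta(x)$ and whether $x$ is rough. Another returns $c(x,o')$.

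For every $F$, a random seed satisfies
$$\mathbb E\operatorname{avg}_x\theta(x)^2=O(1/D),\qquad\operatorname{avg}_x\Pr[x\text{ is rough}]\le D^{-0.19},\qquad\Pr\big[|o(x)-\Pi q(x)|>3\eta\big]\le D^{-3},\tag{6}$$
where the last bound holds for each $x$.

For the first bound, at most $2\Delta^r$ vertices are at distance $r$ from an edge. So $\sum_x\theta(x)^2\le4|U|/D+16\sum_e|\nabla f(e)|^2$, and the last sum has expectation $O(|U|/D)$. For the second, the random offset separates the endpoints of $e$ with probability at most $D^{0.3}\sqrt J\,|\nabla f(e)|+J/N$. For the third, apply norm preservation to $u(x)$ and $u(x)-q(x)$.

A transcript is *admissible* if, for each seed, there are vectors $f(x)$ of norm at most $2R$ such that the recorded answers obey these rules:

- $|f(x)-o(x)|\le\sqrt J D^{-0.3}$.
- $|c(x,o')-\langle f(x)-o(x),o'\rangle|\le\theta(x)$ and $|c(x,o')|\le D^{-0.28}$.
- For neighbors $x,y$, we have $|f(x)-f(y)|\le\theta(x)$ and $\theta(y)\le2\Delta\theta(x)$. If $x$ is not rough, then $o(y)=o(x)$.

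Checking admissibility is a convex feasibility problem, and true transcripts are admissible.

**Walk transcripts.** A *walk transcript* is an admissible transcript formed as follows, using one seed. Both sketch queries are asked at a starting vertex, with some grid point $o'$. Then come at most $Tn_1$ steps. In each step, both queries are asked at a neighbor of the current vertex, and the walk moves there or stays. A step is *ordinary* if the current vertex is not rough and the same $o'$ is used as at the current vertex. At most $2D^{0.95}$ steps may fail to be ordinary.

An ordinary step from $x$ to $y$ has $O(1)$ outcomes. Indeed, $o(y)=o(x)$, the scale changes by a bounded factor, and $c(y,o')$ is a multiple of $\theta(y)$ within $O(\theta(y))$ of $c(x,o')$. Any other step has $2^{O(J\log D)}$ outcomes, and $D^{0.95}J\log D=o(D)$. So there are polynomially many walk transcripts, with an exponent that depends on $T$ and $\rho$.

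The family $\mathcal T$ consists of all admissible transcripts formed by a subset of a walk transcript and at most $T+4$ further answers, to queries of any of our types. It has polynomial size.

A *second oracle* is an oracle on $\mathcal T$ that satisfies (O1), (O2), $\tilde{\mathbb E}\,Y_eY_{e'}=\Gamma_{ee'}$, and the following.

- **(O4)** Let $\tau$ be a transcript of positive probability with at most $T+1$ queries, all of type $q$. Then $k^\tau=\tilde{\mathbb E}[k^F\mid\tau]$ is a kernel. If $\tau$ records $q(z)=q$, then $|\tilde{\mathbb E}[u(z)\mid\tau]-q|\le\eta$.
- **(O5)** $\tilde{\mathbb E}\langle q(z),u(z)\rangle\ge\tilde{\mathbb E}|u(z)|^2-R\eta$ for all $z$. Also, the bounds (6) hold for the oracle's answers.

Apart from agreement with $k$ and $\Gamma$, all these requirements are valid.

### 5.2 Pairs of oracles

A *pair* consists of a random seed and two independent copies of the oracle. We mark the answers of the second copy with primes. The pair *matches at $z$* if $\langle q(z),q'(z)\rangle\ge\zeta$.

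By (5) and $\tilde{\mathbb E}Y_e\le\Lambda/D$,
$$\langle b_e,\tilde{\mathbb E}u(z)\rangle\le B\Lambda^2/D\qquad\text{for all }e,z.\tag{7}$$

**Lemma 5.2.** *Given any answer $q'(z)$ of positive probability, the pair matches at $z$ with probability $O(1/D)$. Moreover, $\operatorname{avg}_z\Pr[\langle q(z),q'(z)\rangle\ge4\zeta]=\Omega(1/D)$.*

*Proof.* Let $\bar u=\tilde{\mathbb E}[u(z)\mid q(z)]$, and define $\bar u'$ likewise. By (5), $\langle\bar u,\bar u'\rangle\ge0$ always. By (O4), it is at least $\zeta/2$ on a match. By (7) and (O2), its mean given $q'(z)$ is at most $B^2\Lambda^2/D$. Markov's inequality proves the first claim.

For the second, let $y_e=\tilde{\mathbb E}[Y_e\,q(z)]$. Since $\operatorname{avg}_z\tilde{\mathbb E}|u(z)|^2=\Psi$, condition (O5) gives
$$\operatorname{avg}_z\sum_em_z(e)\langle y_e,b_e\rangle\ge\Psi_0/2 .$$
Also $\sum_em_z(e)|b_e|^2\le BD$. By Cauchy–Schwarz and then (O2),
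$$\frac{\Psi_0^2}{4BD}\le\operatorname{avg}_z\sum_em_z(e)\,\mathbb E\big[Y_eY'_e\langle q(z),q'(z)\rangle\big]\le\frac{4\zeta B\Lambda}{D}+R^2B\operatorname{avg}_z\Pr[\langle q(z),q'(z)\rangle\ge4\zeta].$$
The first term on the right is half of the left side. ∎

Define the *overlap* and the *weight* of a pair at $x$ by
$$\omega(x)=\langle o(x),o'(x)\rangle+c(x,o'(x))+c'(x,o(x)),\qquad\pi(x)=\min\{1,(\omega(x)/\zeta-2)_+\}^2 .$$
Let $Z(x)=\mathbb E\,\pi(x)$. A pair is rough at $x$ if either copy is.

**Lemma 5.3.** *The following hold.*

1. *For every $x$, $\Pr[\pi(x)>0\text{ and no match at }x]=O(D^{-3})$.*
2. *$\max_xZ(x)=O(1/D)$ and $\operatorname{avg}_xZ(x)=\Omega(1/D)$.*
3. *$\operatorname{avg}_x\mathbb E[\pi(x)\mathbf 1(\text{rough at }x)]=O(D^{-1.19})$.*
4. *$\frac1{|U|}\sum_e\mathbb E(\nabla\sqrt\pi(e))^2=O(D^{-2})$.*

*Proof.* The law of $(q(x),q'(x))$ does not depend on the seed. Apply norm preservation to these two vectors and their sum, and use the last bound in (6). Since $c$ and $c'$ are $o(1)$, we get $|\omega(x)-\langle q(x),q'(x)\rangle|\le\zeta$ except with probability $O(D^{-3})$. This proves part 1. Together with Lemma 5.2, it proves part 2.

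Let $X\ge0$ be a bounded function of one copy's answer to the first sketch query at $x$. Part 1 and Lemma 5.2 give
$$\mathbb E[X\,\mathbf 1(\pi(x)>0)]\le O(1/D)\,\mathbb EX+O(D^{-3}).\tag{8}$$
With (6), this proves part 3.

For the vectors $f,f'$ that witness admissibility, $\omega$ differs from $\langle f,f'\rangle-\langle f-o,f'-o'\rangle$ by at most $\theta+\theta'$. The second inner product is at most $JD^{-0.6}\le\theta$ in absolute value. Hence $|\nabla\omega(e)|=O(\theta(x)+\theta'(x))$ for either endpoint $x$ of $e$. So $(\nabla\sqrt\pi(e))^2$ is at most a constant times the sum, over both endpoints, of $(\theta^2+\theta'^2)\mathbf 1(\pi>0)$. Now (8) and (6) prove part 4. ∎

### 5.3 A walk that preserves matches

Let $Z_0=2\max_xZ(x)=\Theta(1/D)$. A *slot* either holds a pair or is empty. An empty slot has weight $\pi(x)=Z_0-Z(x)$.

A *draw at $x$* is empty with probability $1-Z(x)/Z_0$. Otherwise it is a fresh pair, sampled with its law reweighted by $\pi(x)$. By Lemma 5.3, a draw at a uniform vertex is nonempty with probability at least $2c_1$, where $c_1>0$ does not depend on $\rho$ or $T$.

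The walk has $n_0$ slots, divided into $T$ equal batches. It starts at a uniform vertex, with all slots drawn independently there. We call this the *initial law*.

For $i=1,\dots,T$, let $x_i$ be the current vertex. Redraw batch $i$ at $x_i$, and call these draws *recruits*. Then perform a number of steps chosen uniformly from $\{0,\dots,n_1-1\}$. A step at $x$ has two parts.

- **Refresh.** Independently, each pair that is rough at $x$ is replaced with probability $D^{-0.9}$. Its replacement is a draw at $x$ conditioned on being a rough pair.
- **Move.** Choose a uniform color. Let $y$ be the neighbor of $x$ in $E$ along that color, or $y=x$ if there is none. Move to $y$ with probability $\min\{1,\prod\pi(y)/\prod\pi(x)\}$, where the products run over the slots.

Let $x_{T+1}$ be the final vertex.

If a pair survives more than $D^{0.95}$ refreshes at which it is rough, we *abort* and freeze the walk. This has probability at most $\mathrm{poly}(D)\,e^{-D^{0.05}}$. Until an abort, all transcripts lie in $\mathcal T$, so the walk can be simulated in polynomial time.

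**Lemma 5.4.** *Fix the numbers of steps and a time. Consider the current vertex, the current slots, their answers at that vertex, and their answers to at most three further queries per copy. The law of this data is within the abort probability, in total variation, of its initial law.*

*Proof.* Consider a complete history without an abort, including the further answers. Its probability is the product of the transcript probabilities of all copies, times a factor that depends only on the recorded data.

Reverse the order of all operations, so that each pair is drawn when it was formerly discarded. Every copy receives the same set of queries, so the transcript probabilities do not change.

The other factor does not change either. Each operation satisfies detailed balance for the weight $|U|^{-1}\prod(\pi(x)/Z_0)$. For moves, this is the Metropolis rule. Redraws and refreshes resample a slot in proportion to its weight.

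The reversed histories are distinct outcomes of an experiment that starts from the initial law, asks the further queries first, and uses the same abort rule. That experiment also stays within $\mathcal T$. So, for every event, the probability that it occurs without an abort is at most its initial probability. The lemma follows. ∎

Write $j_i=(x_1,\dots,x_{i-1})$.

**Lemma 5.5.** *For $2\le i\le T$, the channel that sends $x$ to the conditional law of $j_i$ given $x_i=x$ has $\mathrm{TV}=O(\rho^{1/4})+o(1)$.*

*Proof.* We first bound the probability that a move is rejected. Since $Z\le Z_0/2$,
$$\big|\nabla\sqrt{Z_0-Z}\big|^2\le\big|\nabla\sqrt Z\big|^2\le\mathbb E(\nabla\sqrt\pi)^2 .$$
View the draws at the two endpoints of $e$ as laws on the answers at both endpoints. Their squared Hellinger distance is at most $2\mathbb E(\nabla\sqrt\pi(e))^2/Z_0$. For $n_0$ independent slots it is at most $n_0$ times as large.

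Under the initial law, the probability of rejecting a proposal along $e$ is the total variation distance between these two product laws. By Lemmas 5.3 and 5.4, each move is therefore rejected with probability $O(\sqrt\rho)+o(1)$. We count moves after an abort as rejected.

Extend the phase from $x_{i-1}$ to $x_i$ to a full $n_1$ steps $X_0,\dots,X_{n_1}$, with proposals $y_t$. Let $\nu$ be the law of $X_t$ given $j_i$, for uniform $t<n_1$. This is the conditional law of $x_i$. Put $\nu^+=\nu+N^{-3}$. The logarithms of successive ratios telescope, so Jensen's inequality gives
$$\mathbb E\sqrt{\nu^+(X_{t+1})/\nu^+(X_t)}\ge\exp\Big(-\frac{\ln(2N^3)}{2n_1}\Big)\ge1-2\rho .$$
Replacing $X_{t+1}$ by $y_t$ loses at most the rejection probability. Replacing $\nu^+$ by $\nu$ then loses at most $1/N$. Hence
$$\mathbb E\sqrt{\nu(y_t)/\nu(X_t)}\ge1-O(\sqrt\rho)-o(1).$$

The color is independent of $(j_i,X_t)$, so the left side equals $1-\frac1\Delta\mathbb E\sum_e(\nabla\sqrt\nu(e))^2$. By Cauchy–Schwarz, $\mathbb E\sum_e|\nabla\nu(e)|=O(\rho^{1/4})+o(1)$. Finally, the law of $x_i$ is within $o(1)$ of uniform by Lemma 5.4. ∎

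The next lemma is the main use of the walk. If most recruits were new, the final vertex would carry more than $\ln N$ nats of information.

**Lemma 5.6.** *If $T$ is large enough in terms of $\rho$, then the following holds for some $2\le i\le T$. A fresh pair, independent of the walk, matches both at $x_i$ and at some vertex of $j_i$ with probability at least $c_2/D$. The constant $c_2>0$ does not depend on $\rho$ or $T$.*

*Proof.* Call a recruit of batch $i$ *new* if it is nonempty and matches at no vertex of $j_i$. For $x\in U$, let $\xi(x)$ indicate that the recruit is new and matches at $x$. Let $r_i(x)$ be the mean of $\xi(x)$ for a fresh draw at $x_i$, with $x_1,\dots,x_i$ held fixed. By Lemma 5.3,
$$Z_0\,r_i(x)\le\Pr[\text{a pair matches at }x\text{ and }x_i\text{, and at no vertex of }j_i]+O(D^{-3}).$$
For fixed $x_1,\dots,x_T$, these events are disjoint for different $i$. Each implies a match at $x$. So Lemma 5.2 gives $\sum_ir_i(x)\le C$, where $C$ does not depend on $\rho$ or $T$.

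Define
$$\Xi(x)=\prod_{i=1}^T\ \prod_{\text{recruits of batch }i}\frac{1+T\xi(x)}{1+Tr_i(x)} .$$
Fix $x$, and ask each recruit the queries that determine $\xi(x)$ as soon as it is drawn. Every factor then has conditional mean 1. So $\mathbb E[\Xi(x)\mathbf 1(\text{no abort})]\le1$.

Now ask these queries at the end instead, with $x=x_{T+1}$. Transcript probabilities do not depend on order. So an outcome that ends at $x$ has the same probability as in the experiment for that fixed $x$. Summing over $x$ gives
$$\mathbb E[\Xi(x_{T+1})\mathbf 1(\text{no abort})]\le N .$$
Set $\Xi=1$ on an abort. Then Jensen's inequality gives $\mathbb E\ln\Xi(x_{T+1})\le D+1$. The logarithm of the denominator of $\Xi$ is at most $Cn_0$. Therefore
$$\ln T\cdot\mathbb E\,\#\{\text{new recruits that match at }x_{T+1}\}\le D+1+Cn_0,$$
where the count is taken to be zero on an abort.

Without an abort, a nonempty recruit can fail to match at $x_{T+1}$ in two ways. It may have been refreshed, or it may still be present with positive weight and no match. By Lemmas 5.3 and 5.4, the expected numbers of these are
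$$Tn_1D^{-0.9}\cdot O(n_0D^{-0.19})=o(n_0)\qquad\text{and}\qquad O(n_0D^{-2}).$$

So a random recruit is new with probability at most $(C+3/\rho)/\ln T+o(1)$. Choose $T$ so that the first term is at most $c_1/2$. Then, for some $i$, a recruit of batch $i$ is nonempty and not new with probability at least $c_1$. This forces $i\ge2$.

Undoing the reweighting, and using $\pi\le1$, shows that the probability in the lemma is at least $c_1Z_0-O(D^{-3})$. ∎

*Proof of Lemma 5.1.* Take $i$ from Lemma 5.6, and let $(j,x)=(j_i,x_i)$. Let $\tau$ be the transcript of the queries $q$ at the vertices of $j$, asked of a fresh copy of the oracle. Define
$$\mathcal G(j,x)=\mathbb E_\tau\sum_em_x(e)\big(\tilde{\mathbb E}[Y_e\mid\tau]-\Lambda/D\big)_+\in[0,B].$$
We claim that $\mathbb E\,\mathcal G\ge2c_3$ for a constant $c_3>0$ that does not depend on $\rho$ or $T$.

Let $u_\tau=\tilde{\mathbb E}[u(x)\mid\tau]$. Write $\tau\sim\tau'$ if two copies with these transcripts match somewhere in $j$. Condition further on $q(x)$ and $q'(x)$, and apply (O4) and (5) as in Lemma 5.2. With Lemma 5.6, this gives
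$$\mathbb E\big[\mathbf 1(\tau\sim\tau')\langle u_\tau,u_{\tau'}\rangle\big]\ge\frac{\zeta c_2}{2D}.$$

In $u_\tau$, bound each $\tilde{\mathbb E}[Y_e\mid\tau]$ by $\Lambda/D$ plus its excess over $\Lambda/D$. By (5) and (O2), the first parts contribute at most
$$\frac{B^2\Lambda^2}{D}\Pr[\tau\sim\tau']=O(T/D^2).$$
For the excesses, drop the indicator and average over $\tau'$. By (7), they contribute at most $(B\Lambda^2/D)\,\mathbb E\,\mathcal G$. This proves the claim.

Polynomially many simulations estimate the law of $(j,x)$ within total variation $o(1)$. We thus obtain an explicit channel $p$ with $\mathrm{TV}(p)=O(\rho^{1/4})+o(1)$, and with $\mathbb E\,\mathcal G\ge c_3$ for uniform $x$.

Choose $\gamma'>0$ with $\Lambda\sqrt{\Delta\gamma'}\le c_3/(2\ell)$. Then choose $\rho$ so that $\Lambda\,\mathrm{TV}(p)\le\gamma'/2$, and finally choose $T$. There are two cases.

*Case 1: $I(p)\ge\gamma'D$.* Split by $p$, keeping the kernel $k$. Lemma 3.2 gives an expected decrease of at least $\gamma'/2$.

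*Case 2: $I(p)<\gamma'D$.* Split by $\tilde p=Q_1p/\ell$, using the kernels $k^\tau$ from (O4). By convexity and Lemma 3.1, $\mathrm{TV}(\tilde p)\le\sqrt{\Delta\gamma'}$. By (O2), $d^\tau_e\ge\tilde{\mathbb E}[Y_e\mid\tau]$. The definition of $m_x$ therefore gives $\mathrm{gain}\ge\mathbb E\,\mathcal G/\ell\ge c_3/\ell$. The expected decrease is at least $c_3/(2\ell)$.

There are polynomially many outcomes in all. We try every $i$ and both cases, and keep the best state. ∎

## 6 Solving the Programs

We use the following form of the ellipsoid method [15, Section 6.4]. Suppose that a routine, given a rational point in $\mathbb R^d$, either halts or returns a violated inequality of encoding length at most $b$. After $\mathrm{poly}(d,b)$ calls, either the routine has halted or the returned inequalities have no common solution.

*Proof of Theorem 3.1.* We implement both searches in Round by this method. For a candidate oracle, we check its requirements and return a violated one if there is any. Otherwise we continue with Algorithm 1.

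Suppose that the recursive call returns a valid inequality violated by a restriction of $k^\tau$, where $\tau$ may be empty. Multiplying by the indicator of $\tau$ gives a valid linear inequality violated by the candidate oracle.

Suppose next that the search for a second oracle is exhausted. All collected constraints are valid, except those that fix $k$ and $\Gamma$. Farkas' lemma therefore gives a valid inequality in $k^F$ and the products $Y_eY_{e'}$ that the current first oracle violates. We pass it to the search in line 3. If that search is exhausted, the same argument gives a valid inequality violated by $k$.

By Lemmas 4.2 and 5.1, each recursive call lowers $\Phi$ by a positive constant. Since $0\le\Phi\le K'$, the depth is constant. Hence Round takes polynomial time. Each improvement can be checked, so repetition makes the failure probability exponentially small.

We treat numerical precision as follows. The data defining queries and constraints are rounded to a fixed polynomial number of bits. Constraints that involve such data, and the semidefinite and norm constraints, receive slack $2^{-N}$. For conditional constraints, the slack is relative to the probability of the conditioning transcript. Violations then have rational witnesses of polynomially bounded length, and the resulting errors are negligible in all our estimates. We take Farkas multipliers from extreme rays, so their length is bounded independently of the values being fixed.

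Finally, run the ellipsoid method over the matrices $k$ on $V(H)$ with $\Phi\le K'$, using Round as the routine. The promised clustering satisfies every returned inequality. So the search cannot be exhausted, and it ends with a good set. ∎

## Appendix: Proof of Theorem 1.1

Instances of bounded size are solved exactly. If $C_{OPT}>W/(\epsilon\ln n)$, singleton clusters meet the bound. So it suffices to find a clustering of cost at most $\epsilon W$ when $C_{OPT}\le W/(\epsilon\ln n)$ and $W>0$. We run the algorithm below with a time limit, and return the better of its output and the singletons. Let $\epsilon_1$ be a sufficiently small constant multiple of $\min(\epsilon,1)$.

**Unit weights.** Rescale all weights so that $W=n^2/\epsilon_1$. Replace a positive edge of weight $w$ by $\lfloor w\rfloor$ parallel unit edges. This lowers the cost of any clustering by at most $\epsilon_1W$.

**Bounded degree.** We use expander replacement [19]. Replace each vertex by a cloud with one vertex for each incident unit edge, and let each unit edge join its two copies. Vertices with empty clouds become singletons. On each cloud, place a simple graph of bounded degree in which every set $X$ of at most half the cloud has at least $|X|$ outgoing edges. Spread each negative weight uniformly over the pairs between the two clouds.

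The new graph has $N=\Theta(W)$ vertices. Every clustering lifts to it at the same cost, so its optimum is $O(N/(\epsilon\ln N))$.

Conversely, take a clustering of the new graph. Assign each original vertex to the cluster that holds a strict majority of its cloud, or make it a singleton if there is none. By expansion, the number of cloud vertices outside these majorities is at most twice the number of cut edges. So the positive cost grows by a factor of at most 3. The negative cost grows by a factor of at most 4.

**Removing clusters.** While at least $\epsilon_1N$ vertices remain, the induced instance satisfies the hypothesis of Theorem 3.1 with $K=O(1/(\epsilon\epsilon_1))$. Apply that theorem with parameter $\epsilon_1$, make the good set a cluster, and remove it. When fewer than $\epsilon_1N$ vertices remain, make them singletons.

All calls succeed with probability at least $1-1/N$, and the total cost is at most $19\Delta\epsilon_1N$. In the original graph the cost is at most an absolute constant times $\epsilon_1W$, which is at most $\epsilon W$. ∎
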